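\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Relative base loci]{Relative base loci beyond the
Andreatta--Wi\'sniewski range for log canonical and
quasi-log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Bs}{Bs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Consider a contraction of a log canonical pair $(X,\Delta)$ supported by
$K_X+\Delta+rL$. Fujino proved that $L$ is relatively spanned along every
fiber $F$ with $\dim F<r+1$. We extend his theorem to the range
$\dim F<r+2$. We give a sharp numerical criterion for spannedness and,
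with no numerical hypothesis, a bound for the dimension of the base locus.
The base locus is finite on irreducible fibers, and we show by an example
that it can contain a curve on reducible ones. Quasi-log canonical pairs
are treated as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

This paper is devoted to the following theorem. We write $\Bs_f|L|$ for
the locus where $f^*f_*\mathcal O_X(L)\to\mathcal O_X(L)$ is not
surjective, and we set $\dim\emptyset=-1$.

\begin{thm}[Relative base loci for log canonical pairs]\label{thm-main}
Let $(X,\Delta)$ be a log canonical pair, $f\colon X\to Y$ a projective
surjective morphism of varieties, and $L$ an $f$-ample Cartier divisor.
Suppose that $-(K_X+\Delta+rL)$ is $f$-nef for a real number $r>0$.
Let $F$ be the fiber over a closed point $P$, and let $V_1,\ldots,V_m$ be
the irreducible components of $F$ of dimension $\geq r+1$. Then
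$$
\Bs_f|L|\cap F\subset V_1\cup\cdots\cup V_m .
$$
If $d:=\dim F<r+2$, then the following statements hold.
\begin{itemize}
\item[(i)] Let $c(V_j)$ be the log canonical threshold of $(X,\Delta)$
with respect to $\mathfrak m_P\mathcal O_X$ at the generic point of $V_j$,
and let $\nu$ be the number of distinct values among
$c(V_1),\ldots,c(V_m)$. Then
$$
\dim(\Bs_f|L|\cap F)\leq \nu-1 .
$$
\item[(ii)] If $(r+2-d)\,L^d\cdot V_j>1$ for every $j$, then
$\Bs_f|L|\cap F=\emptyset$.
\end{itemize}
\end{thm}

When $\dim F<r+1$ we have $m=0$, and we recover the relative spannedness
theorem of Fujino \cite[Theorem 1.1]{fujino-spanned}, which in turn
generalizes that of Andreatta and Wi\'sniewski \cite{aw}.
We record two immediate consequences.

\begin{cor}\label{cor-finite}
In Theorem \ref{thm-main}, let $\dim F<r+2$. Then $\Bs_f|L|\cap F$ is a
finite set in each of the following cases.
\begin{itemize}
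\item[(a)] $F$ has only one irreducible component of maximal dimension.
\item[(b)] At the generic point of each component of maximal dimension,
$X$ is smooth, $\Delta=0$, and the scheme $f^{-1}(P)$ is reduced.
\end{itemize}
\end{cor}

\begin{cor}\label{cor-degree}
In Theorem \ref{thm-main}, suppose that all components of $F$ of maximal
dimension have $L$-degree at least $\delta\geq1$. If
$\dim F<r+2-\frac1\delta$, then $\Bs_f|L|\cap F=\emptyset$.
\end{cor}

Fujino's theorem is the case $\delta=1$. The inequality in Theorem
\ref{thm-main} (ii) is sharp in every dimension $d\geq2$ and for every odd
degree.

\begin{ex}\label{ex-sharp}
Let $d\geq2$, $g\geq1$, and $\delta=2g-1$. Give the variables
$x,y,z,t_1,\ldots,t_{d-1}$ the weights $1,2,2g+1,\delta,\ldots,\delta$.
Let $X$ be the hypersurface in the corresponding weighted projective space
defined by a general form $h(x,y,z,t_1)$ of degree $4g+2$.

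The threefold $\{h=0\}\subset\mathbb A^4$ is smooth outside the
$t_1$-axis. Away from the origin it has at worst compound $A$
singularities, since $z^2$ and $t_1^2y^2$ occur in $h$. It is kawamata log
terminal at the origin because the four weights add up to $4g+3>4g+2$.
Hence $X$ is kawamata log terminal. The sheaf
$\mathcal O_X(L)=\mathcal O_X(\delta)$ is invertible, as $X$ avoids the
coordinate points of $y$ and $z$. We have
$$
L^d=\delta,\qquad K_X+rL\equiv0\quad\text{with}\quad r=d-2+\frac1\delta,
$$
so that $(r+2-d)L^d=1$. No monomial in $y$ and $z$ has degree $\delta$.
Thus the point $x=t_1=\cdots=t_{d-1}=0$ of $X$ is a base point of $|L|$.
\end{ex}

In view of Corollary \ref{cor-finite}, one would expect $\Bs_f|L|\cap F$
to be finite whenever $\dim F<r+2$. This is false.

\begin{thm}[A curve in the base locus]\label{thm-curve}
For every $d\geq2$ there are a kawamata log terminal pair $(X,\Delta)$, a
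projective surjective morphism $f\colon X\to\mathbb A^2$, an $f$-ample
Cartier divisor $L$, and a fiber $F$ of dimension $d$ such that
$$
K_X+\Delta+\left(d-\tfrac53\right)L\sim_{\mathbb Q}0,\qquad \nu=2,
\qquad\dim(\Bs_f|L|\cap F)=1 .
$$
\end{thm}

Thus the bound in Theorem \ref{thm-main} (i) is attained for $\nu\leq2$.
We do not know whether it is attained for $\nu\geq3$, or whether there is
a bound that depends only on $\dim F-r$.

\medskip

Let us compare these results with earlier work. When $Y$ is a point and
the singularities are kawamata log terminal, the behavior of $|L|$ in our
range can be read off from the ladders of Alexeev \cite{alexeev}. Ladders
for smaller index were constructed by Mella \cite{mella}, Ambro
\cite{ambro-ladders}, and Kawamata \cite{kawamata}. For contractions of
log terminal varieties, Andreatta and Tasin \cite{at} studied the general
member of $|L|$, and also the base locus when $\dim F=\dim X-1<r+2$.
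Theorem \ref{thm-main} places no restriction on the codimension or the
scheme structure of $F$. If $K_X+\Delta+rL$ is relatively numerically
trivial, then $L$ is numerically the adjoint divisor $K_X+\Delta+(r+1)L$,
so $r+1>\dim F$ is a bound of Fujita type. Our range therefore lies beyond
that of Fujita's freeness conjecture, for which see the recent preprints
\cite{han} and \cite{openai} on smooth projective varieties.

We follow Fujino \cite{fujino-spanned} in exhausting $F$ by quasi-log
schemes, each of which has the preceding one as its non-qlc locus. In his
range there are no base points on the non-qlc locus. In ours there may be,
and we must control how far they spread. This is done by the next theorem,
which extends \cite[Theorem 1.6]{fujino-spanned}.

\begin{thm}[Base loci for projective quasi-log schemes]\label{thm-qlog}
Let $[X,\omega]$ be a projective quasi-log scheme and $\mathcal L$ an
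ample line bundle such that $-(\omega+r\mathcal L)$ is nef for a real
number $r>-1$. Suppose that $n:=\dim(X\setminus X_{-\infty})<r+2$, and put
$k=\dim(\Bs|\mathcal L|\cap X_{-\infty})$.
\begin{itemize}
\item[(i)] We have $\dim\Bs|\mathcal L|\leq k+1$.
\item[(ii)] If $k=-1$ and $(r+2-n)\,\mathcal L^n\cdot V>1$ for every
$n$-dimensional qlc stratum $V$, then $\Bs|\mathcal L|=\emptyset$.
\end{itemize}
\end{thm}

The proof combines Fujita's method of ladders \cite{fujita} with the idea,
used in \cite{mella}, \cite{ambro-ladders}, and \cite{kawamata}, of
excluding log canonical centers from a base locus by means of Hilbert
polynomials. We apply this idea to the ideal of the non-qlc locus.
Theorem \ref{thm-qlog} also yields an extension of
\cite[Theorem 1.7]{fujino-spanned}.

\begin{thm}[Relative base loci for quasi-log canonical pairs]\label{thm-qlc}
Let $[X,\omega]$ be a quasi-log canonical pair, $\varphi\colon X\to W$ a
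projective morphism of schemes, and $\mathcal L$ a $\varphi$-ample line
bundle. Suppose that $-(\omega+r\mathcal L)$ is $\varphi$-nef for a real
number $r>0$. Let $F$ be a fiber of $\varphi$, and let $V_1,\ldots,V_m$ be
its irreducible components of dimension $\geq r+1$. Then
$\Bs_\varphi|\mathcal L|\cap F\subset\bigcup_jV_j$. If $d:=\dim F<r+2$,
then
$$
\dim(\Bs_\varphi|\mathcal L|\cap F)\leq m-1,
$$
and this set is empty provided that $(r+2-d)\,\mathcal L^d\cdot V_j>1$ for
every $j$.
\end{thm}

The paper is arranged as follows. Section \ref{sec2} recalls the facts on
quasi-log schemes that we need, and Section \ref{sec3} contains two
lemmas. Theorems \ref{thm-qlog} and \ref{thm-main} are proved in Sections
\ref{sec4} and \ref{sec5}. Section \ref{sec6} constructs the example of
Theorem \ref{thm-curve}, and Section \ref{sec7} deals with Theorem
\ref{thm-qlc}.

All schemes are separated and of finite type over $\mathbb C$, and
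varieties are integral. Fibers are taken over closed points.

\section{Preliminaries}\label{sec2}

For singularities of pairs we refer to \cite{kollar}. Quasi-log schemes
are due to Ambro \cite{ambro-qlog}, and we use them in the form of
\cite[Chapter 6]{fujino-foundations}.

\subsection{Quasi-log schemes}

For an $\mathbb R$-divisor $B$, let $B^{<1}$ and $B^{>1}$ be its parts
with coefficients $<1$ and $>1$, and put
$$
A(B)=\lceil-(B^{<1})\rceil-\lfloor B^{>1}\rfloor .
$$
Note that $B\leq B'$ implies $A(B')\leq A(B)$.

\begin{defn}\label{def-qlog}
A \emph{quasi-log scheme} $[X,\omega]$ consists of a scheme $X$, an
$\mathbb R$-line bundle $\omega$, a closed subscheme
$X_{-\infty}\subsetneq X$, and a proper morphism $g\colon(Y,B_Y)\to X$
from a globally embedded simple normal crossing pair. One requires that
$g^*\omega\sim_{\mathbb R}K_Y+B_Y$ and that pulling back functions induces
an isomorphism
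$$
\mathcal I_{X_{-\infty}}\simeq g_*\mathcal O_Y(A(B_Y)).
$$
We call $X_{-\infty}$ the \emph{non-qlc locus}. The \emph{qlc strata} are
those images of strata of $(Y,B_Y)$ that do not lie in $X_{-\infty}$. The
pair is \emph{quasi-log canonical} if $X_{-\infty}=\emptyset$.
\end{defn}

The open set $X\setminus X_{-\infty}$ is reduced, and the closures of its
components are qlc strata. If $X$ is normal, $\Delta\geq0$, and
$K_X+\Delta$ is $\mathbb R$-Cartier, then $[X,K_X+\Delta]$ is a quasi-log
scheme. Its non-qlc locus is the non-lc locus, and its qlc strata are $X$
and the log canonical centers.

\begin{thm}[{\cite[Theorems 6.3.5 and 6.3.11]{fujino-foundations}}]
\label{thm-basic}
Let $[X,\omega]$ be a quasi-log scheme and let $X'$ be the union of
$X_{-\infty}$ and some, possibly no, qlc strata.
\begin{itemize}
\item[(i)] \emph{(Adjunction).} If $X'\neq X_{-\infty}$, then $X'$ has a
scheme structure for which $[X',\omega|_{X'}]$ is a quasi-log scheme with
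non-qlc locus $X_{-\infty}$. Its qlc strata are those of $[X,\omega]$ that
lie in $X'$.
\item[(ii)] \emph{(Vanishing).} If $\pi\colon X\to S$ is projective and
$\mathcal N$ is a line bundle with $\mathcal N-\omega$ $\pi$-ample, then
$R^i\pi_*(\mathcal I_{X'}\otimes\mathcal N)=0$ for $i>0$.
\item[(iii)] On $X\setminus X_{-\infty}$, the intersection of two qlc
strata is a union of qlc strata, and the minimal qlc stratum through a
point is normal at that point.
\end{itemize}
\end{thm}

\subsection{Base loci}

Let $[X,\omega]$ be a projective quasi-log scheme with a fixed ample line
bundle $\mathcal L$. We say that $[X,\omega]$ has \emph{index at least
$r$} if $-(\omega+r\mathcal L)$ is nef. In this case $t\mathcal L-\omega$
is ample for every $t>-r$.

\begin{rem}\label{rem-restrict}
Suppose that the index is at least $r>-1$, and let $X'$ be as in Theorem
\ref{thm-basic}. By vanishing, every section of $\mathcal L|_{X'}$ extends
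to $X$. Hence
$$
\Bs\bigl|\mathcal L|_{X'}\bigr|=\Bs|\mathcal L|\cap X' .
$$
To study base points on a qlc stratum $V$, we may therefore assume that
$X=V\cup X_{-\infty}$.
\end{rem}

\section{Two lemmas for quasi-log schemes}\label{sec3}

The first lemma is a variant of the constructions in
\cite[Section 3]{fujino-spanned}. We need to allow sections that are zero
divisors on $X_{-\infty}$, so we include the proof.

\begin{lem}[Thresholds]\label{lem-threshold}
Let $[X,\omega]$ be a quasi-log scheme and put $U=X\setminus X_{-\infty}$.
Let $\sigma$ be a section of a line bundle $\mathcal M$ whose zero set $D$
does not contain $U$. Then there are a function
$\tau\colon D\cap U\to[0,1]$ with finitely many values and quasi-log
structures $[X,\omega+c\mathcal M]$ for $c\geq0$, equal to the given one
for $c=0$, with the following properties.
\begin{itemize}
\item[(1)] The non-qlc locus of $[X,\omega+c\mathcal M]$ has support
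$X_{-\infty}\cup\{\tau<c\}$.
\item[(2)] Let $x\in D\cap U$ and $\tau(x)\geq c$. Then $\tau(x)=c$ if and
only if $x$ lies on a qlc stratum of $[X,\omega+c\mathcal M]$ contained
in $D$.
\item[(3)] If $\sigma$ is a general member of a linear system, then
$\tau=1$ outside the base locus of that system.
\end{itemize}
In particular, if $\tau$ is identically $1$, then every component of $D$
that meets $U$ is a qlc stratum of $[X,\omega+\mathcal M]$.
\end{lem}

\begin{proof}
Let $g\colon(Y,B_Y)\to X$ be as in Definition \ref{def-qlog}. By
\cite[Proposition 6.3.1]{fujino-foundations} and resolution of
singularities, as in \cite[Remark 6.2]{fujino-spanned}, we may arrange the
following. The union $Y'$ of the strata mapped into $D$ is a union of
components of $Y$. Moreover, if $Y''=Y-Y'$,
$K_{Y''}+B''=(K_Y+B_Y)|_{Y''}$, and $E$ is the divisor of the pull-back of
$\sigma$ to $Y''$, then $(Y'',B''+cE)$ is a globally embedded simple
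normal crossing pair for every $c$.

Each component of $Y'|_{Y''}$ has coefficient one in $B''$ and occurs in
$E$. For $c>0$ this gives
$$
A(B''+cE)\leq A(B'')-Y'|_{Y''} .
$$
The sheaf associated with the right-hand side consists of the sections of
$\mathcal O_Y(A(B_Y))$ that vanish on $Y'$. Thus
$g_*\mathcal O_{Y''}(A(B''+cE))$ is an ideal contained in
$\mathcal I_{X_{-\infty}}$ whose sections vanish on $g(Y')$. Together with
$(Y'',B''+cE)\to X$, this ideal defines $[X,\omega+c\mathcal M]$.

Put $\tau=0$ on $g(Y')\cap U$. For any other $x\in D\cap U$, put
$$
\tau(x)=\min_G\frac{1-b_G}{e_G},
$$
where $G$ runs over the components of $E$ with $x\in g(G)$, and $b_G$ and
$e_G$ are the coefficients of $G$ in $B''$ and $E$. We have $b_G<1$,
because $G$ is not a stratum. The new ideal contains $1$ near $x$ exactly
when $B''+cE$ has no coefficient $>1$ over a neighborhood of $x$, that is,
when $c\leq\tau(x)$. In that case, a stratum whose image contains $x$ and
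lies in $D$ exists exactly when $b_G+ce_G=1$ for some $G$. This proves (1)
and (2).

Suppose that $\tau(x)>1$. Then $E\leq A(B_Y)$ over a neighborhood of $x$.
There $\sigma$ is a nonzero divisor, and $1/\sigma$ is a local section of
$g_*\mathcal O_Y(A(B_Y))=\mathcal O_X$, which is absurd. Hence
$\tau\leq1$. Finally, (3) is Bertini's theorem, see
\cite[Lemma 3.3]{fujino-spanned}.
\end{proof}

The second lemma produces sections that vanish on the non-qlc locus. It
needs no information about $\mathcal L|_{X_{-\infty}}$.

\begin{lem}[Nonvanishing]\label{lem-nonvanishing}
Let $[X,\omega]$ be a projective quasi-log scheme of index at least $r>-1$
with respect to $\mathcal L$, and let $V$ be a qlc stratum of dimension
$n$. Then $V\not\subset\Bs|\mathcal L|$ in each of the following cases.
\begin{itemize}
\item[(a)] $n<r+1$.
\item[(b)] $n<r+2$ and $\dim(V\cap X_{-\infty})\leq n-2$.
\end{itemize}
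\end{lem}

\begin{proof}
We may assume that $X=V\cup X_{-\infty}$. Put
$\mathcal I=\mathcal I_{X_{-\infty}}$. A local section of $\mathcal I$
that vanishes on $V$ is nilpotent, so it pulls back to zero on the reduced
scheme $Y$ and is itself zero. Thus $\mathcal I$ is a nonzero ideal of
$\mathcal O_V$. With $\delta=\mathcal L^n\cdot V$, write
$$
p(t)=\chi(\mathcal I\otimes\mathcal L^{t})
=\delta\frac{t^n}{n!}+b\frac{t^{n-1}}{(n-1)!}+\cdots .
$$
By vanishing, $p(t)=h^0(\mathcal I\otimes\mathcal L^t)$ for integers
$t>-r$. It suffices to show that $p(1)>0$. This is clear for $n=0$, so let
$n\geq1$. Then $p(t)=0$ for integers $-r<t<0$. Put
$\nabla_\ell p(t)=p(t)-p(t-\ell)$. For an integer $j$ with $0\leq j<r+1$,
we obtain
\begin{equation}\label{eq-difference}
\nabla_1^jp(1)=p(1)-jp(0)\leq p(1).
\end{equation}
Here we used that $j\geq1$ forces $r>0$, and hence $p(0)\geq0$.

\setcounter{step}{0}
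\begin{step}
In case (a) we take $j=n$ in \eqref{eq-difference} and find
$p(1)\geq\delta>0$.
\end{step}

\begin{step}
Consider case (b). If $V$ contains a smaller qlc stratum, then case (a)
applies to that stratum and we are done. Otherwise $V\setminus
X_{-\infty}$ is normal by Theorem \ref{thm-basic} (iii). Choose $\ell$
such that $\mathcal L^\ell$ is very ample, and cut $V$ by $n-1$ general
members of $|\mathcal L^\ell|$. The result is a smooth connected curve $C$
disjoint from $X_{-\infty}$. By repeated use of Lemma \ref{lem-threshold}
and adjunction, $[C,\omega_C]$ is quasi-log canonical, where
$\omega_C=(\omega+(n-1)\ell\mathcal L)|_C$. Since $H^1(C,K_C)\neq0$, the
vanishing theorem shows that
$$
-2\chi(\mathcal O_C)=\deg K_C\leq\deg\omega_C
\leq\ell^{n-1}\bigl((n-1)\ell-r\bigr)\delta .
$$
On the other hand, $\chi(\mathcal O_C)=\nabla_\ell^{n-1}p(0)$, and for
every $\ell$ we have
$$
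\nabla_\ell^{n-1}p(t)=\ell^{n-1}
\left(\delta t-\frac{(n-1)\ell\delta}{2}+b\right).
$$
It follows that $2b\geq r\delta$. Now \eqref{eq-difference} with $j=n-1$
gives
$$
p(1)\geq\frac{(3-n)\delta}{2}+b\geq\frac{(r+3-n)\delta}{2}>0 .
$$
\end{step}
Both cases are proved.
\end{proof}

\section{Proof of Theorem \ref{thm-qlog}}\label{sec4}

We first show that small strata carry no base points outside the non-qlc
locus. There is no assumption on $\dim X$ here.

\begin{prop}\label{prop-small}
Let $[X,\omega]$ be a projective quasi-log scheme of index at least $r>-1$
with respect to $\mathcal L$. If $x\in X\setminus X_{-\infty}$ lies on a
qlc stratum $V$ with $\dim V<r+1$, then $x\notin\Bs|\mathcal L|$.
\end{prop}

\begin{proof}
We argue by induction on $\dim V$, and may assume that
$X=V\cup X_{-\infty}$. By Lemma \ref{lem-nonvanishing} (a), some section
$\sigma$ of $\mathcal L$ does not vanish identically on $V$. If
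$\sigma(x)\neq0$, we are done. Otherwise $\dim V\geq1$, and so $r>0$.
Apply Lemma \ref{lem-threshold} to $\sigma$ and put $c=\tau(x)$. Then
$[X,\omega+c\mathcal L]$ has index at least $r-c>-1$. The point $x$ is
outside its non-qlc locus and lies on a qlc stratum of dimension at most
$\dim V-1<(r-c)+1$. The induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-qlog}]
We use induction on $n$. Put $\Sigma=\Bs|\mathcal L|$.
\setcounter{step}{0}

\begin{step}\label{step-reduce}
If $n<r+1$, then $\Sigma\subset X_{-\infty}$ by Proposition
\ref{prop-small}. So let $n\geq r+1$, and in particular $n\geq1$. By the
same proposition, no point of $\Sigma\setminus X_{-\infty}$ lies on a qlc
stratum of dimension $<n$. By Remark \ref{rem-restrict}, we may therefore
assume that $X=V\cup X_{-\infty}$ for an $n$-dimensional qlc stratum $V$.
Theorem \ref{thm-basic} (iii) shows that $V$ is normal along
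$\Sigma\setminus X_{-\infty}$.

If $V\subset\Sigma$, then Lemma \ref{lem-nonvanishing} (b) gives
$$
k\geq\dim(V\cap X_{-\infty})\geq n-1\geq0 .
$$
In this case (i) holds and the hypothesis of (ii) fails. From now on we
assume that $V\not\subset\Sigma$.
\end{step}

\begin{step}
Suppose that $n=1$. Then $\Sigma\cap V$ is finite, which proves (i).

For (ii), suppose that $x\in\Sigma$. By Step \ref{step-reduce}, $X$ is a
smooth curve near $x$. Apply Lemma \ref{lem-threshold} to the canonical
section of $\mathcal M=\mathcal O_X(x)$, and put $c=\tau(x)\leq1$. Then
$\{x\}$ is a qlc stratum of $[X,\omega+c\mathcal M]$. The class
$\mathcal L-\omega-c\mathcal M$ is ample on $X_{-\infty}$, and its degree
on $V$ is at least $(r+1)\,\mathcal L\cdot V-1>0$. Hence it is ample. By
vanishing, every section of $\mathcal L$ on the disjoint union of $\{x\}$
and the non-qlc locus extends to $X$. This contradicts $x\in\Sigma$.
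\end{step}

\begin{step}\label{step-general}
Let $n\geq2$, so that $r>0$. Let $\sigma$ be a general section of
$\mathcal L$, and let $D$ and $\tau$ be as in Lemma \ref{lem-threshold}.
We have $\Sigma\subset D$, so we may assume that
$D\not\subset X_{-\infty}$. Let $c$ be the minimum of $\tau$. Then
$[X,\omega+c\mathcal L]$ has index at least $r-c>-1$, and its non-qlc
locus has the same support as $X_{-\infty}$.

Suppose that $c<1$. By Lemma \ref{lem-threshold} (2), there is a qlc
stratum $C\subset D$ of $[X,\omega+c\mathcal L]$, and $\tau=c$ on
$C\setminus X_{-\infty}$. Hence $C\subset\Sigma$ by Lemma
\ref{lem-threshold} (3). Lemma \ref{lem-nonvanishing} (a) gives
$\dim C\geq r-c+1>n-2$, and so
$$
\dim C=n-1<(r-c)+2 .
$$
Now Lemma \ref{lem-nonvanishing} (b) yields
$$
k\geq\dim(C\cap X_{-\infty})\geq n-2\geq0 .
$$
Since $\dim(\Sigma\cap V)\leq n-1$, assertion (i) holds, and the
hypothesis of (ii) fails.
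\end{step}

\begin{step}\label{step-ladder}
It remains to treat $c=1$. By adjunction, $X'=D\cup X_{-\infty}$ is the
support of a quasi-log scheme $[X',(\omega+\mathcal L)|_{X'}]$ of index at
least $r-1>-1$, with
$$
\dim(X'\setminus X'_{-\infty})=n-1<(r-1)+2 .
$$
The base locus of $\mathcal L|_{X'}$ is $\Sigma$ by Remark
\ref{rem-restrict}, and the number $k$ is unchanged. So (i) follows by
induction.
\end{step}

\begin{step}
We finish the proof of (ii). By (i), the set $\Sigma$ is finite. Let
$\overline D$ be the divisor of $\sigma$ on the normalization
$\overline V$ of $V$. It is connected because it is ample and $n\geq2$. By
Bertini's theorem it is normal away from the preimage of $\Sigma$, and in
particular it is generically reduced.

We claim that $\overline D$ is irreducible. If not, two of its components
meet over a point $x\in\Sigma$. Since $V$ is normal at $x$, two distinct
components of $D$ pass through $x$. They are qlc strata of
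$[X,\omega+\mathcal L]$. By Theorem \ref{thm-basic} (iii), the point $x$
lies on a qlc stratum of dimension at most $n-2<(r-1)+1$. This contradicts
Proposition \ref{prop-small}.

Consequently $X'$ has exactly one qlc stratum $V'$ of dimension $n-1$. The
variety $V$ is normal at the generic point of $V'$, since $\sigma$ is
general and $\Sigma$ is finite. Thus $\overline D\to V'$ is birational,
and
$$
\bigl((r-1)+2-(n-1)\bigr)\,\mathcal L^{n-1}\cdot V'
=(r+2-n)\,\mathcal L^n\cdot V>1 .
$$
The induction hypothesis, applied to $X'$, gives $\Sigma=\emptyset$.
\end{step}
This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec5}

We filter $F$ by the values of the log canonical threshold, as in
\cite[Section 5]{fujino-spanned}. A step of this filtration can create
base points only if it adds one of the components $V_j$. Such a step raises
the dimension of the base locus by at most one.

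\begin{proof}[Proof of Theorem \ref{thm-main}]
If $Y$ is a point, we apply Proposition \ref{prop-small} and Theorem
\ref{thm-qlog} to $[X,K_X+\Delta]$. So we may assume that $Y$ is affine of
positive dimension. Put $\Sigma=\Bs_f|L|$.
\setcounter{step}{0}

\begin{step}\label{step-filtration}
Take a log resolution $\mu$ of $(X,\Delta)$ and
$\mathfrak m_P\mathcal O_X$. For a prime divisor $E$ on it that lies over
$F$, put
$$
c_E=\frac{a(E,X,\Delta)+1}{\operatorname{ord}_E(\mathfrak m_P)} .
$$
The log canonical threshold at $x\in F$ is
$c(x)=\min\{c_E\mid x\in\mu(E)\}$. Let $c_0<\cdots<c_l$ be the values of
this function, and put
$$
F_i=\{x\in F\mid c(x)\leq c_i\}=\bigcup_{c_E\leq c_i}\mu(E),
\qquad F_{-1}=\emptyset .
$$
Choose an integer $N>c_l$ and divisors $B_1,\ldots,B_N$ on $Y$ defined by
general linear combinations of generators of $\mathfrak m_P$. Put
$$
\Delta_i=\Delta+\frac{c_i}{N}f^*(B_1+\cdots+B_N).
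$$
By Bertini's theorem, the non-lc locus of $(X,\Delta_i)$ has support
$F_{i-1}$, and $F_i$ is the union of $F_{i-1}$ and some log canonical
centers of $(X,\Delta_i)$. Adjunction gives a projective quasi-log scheme
$Z_i$ with support $F_i$ whose non-qlc locus has support $F_{i-1}$. It has
index at least $r$ with respect to $L|_{Z_i}$. Since $L-(K_X+\Delta_i)$ is
$f$-ample, all sections of $L|_{Z_i}$ extend to $X$. Therefore
\begin{equation}\label{eq-base}
\Bs\bigl|L|_{Z_i}\bigr|=\Sigma\cap F_i .
\end{equation}
\end{step}

\begin{step}\label{step-support}
Let $x\in\Sigma\cap F$, say $x\in F_i\setminus F_{i-1}$. By
\eqref{eq-base} and Proposition \ref{prop-small}, every qlc stratum of
$Z_i$ through $x$ has dimension $\geq r+1$. Hence $x\in\bigcup_jV_j$,
which is the first assertion.
\end{step}

\begin{step}\label{step-count}
Now let $d<r+2$. A qlc stratum of $Z_i$ of dimension $\geq r+1$ has
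dimension $d$. It is therefore one of the $V_j$, and $c(V_j)=c_i$.

If $c_i$ is not among the numbers $c(V_j)$, then
$\Sigma\cap F_i=\Sigma\cap F_{i-1}$ by Step \ref{step-support}. For each
of the remaining $\nu$ indices $i$, Theorem \ref{thm-qlog} (i) gives
$$
\dim(\Sigma\cap F_i)\leq\dim(\Sigma\cap F_{i-1})+1 .
$$
As $F_{-1}=\emptyset$ and $F_l=F$, we obtain (i). Under the hypothesis of
(ii), Theorem \ref{thm-qlog} (ii) shows for these indices that
$\Sigma\cap F_{i-1}=\emptyset$ implies $\Sigma\cap F_i=\emptyset$. This
gives (ii).
\end{step}
The theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-finite} and \ref{cor-degree}]
In Corollary \ref{cor-finite} (a) we have $m\leq1$, and in (b) every
$c(V_j)$ equals $\dim X-\dim F$. In both cases $\nu\leq1$. In Corollary
\ref{cor-degree} we have $(r+2-d)\delta>1$, so Theorem \ref{thm-main} (ii)
applies.
\end{proof}

\section{Proof of Theorem \ref{thm-curve}}\label{sec6}

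For $d=2$ the example is a family of log del Pezzo surfaces over
$\mathbb A^2$. The idea is to give the special fiber two components with
one base point each, and to join them by a plane. The line through the two
points in this plane is then forced into the base locus.

\begin{proof}[Proof of Theorem \ref{thm-curve}]
We first take $d=2$. Let $Z=Z_1\cap Z_2\subset\mathbb A^9$ be defined by
$$
Z_1\colon\ y_1^2-z_1^3=t^2a_1^4b_2^2,\qquad
Z_2\colon\ y_2^2-z_2^3=t^2a_2^4b_1^2 .
$$
The torus $T=(\mathbb C^*)^3$ acts on $Z$, with weights given by the
columns of the following table.
$$
\begin{array}{rrrrrrrrr}
t&y_1&z_1&y_2&z_2&a_1&b_1&a_2&b_2\\ \hline
0&3&2&0&0&2&-2&1&-1\\
0&0&0&3&2&1&-1&2&-2\\
1&0&0&0&0&-1&1&-1&1
\end{array}
$$
Let $\lambda=(0,0,1)$, let $R_q\subset\mathbb C[Z]$ be the part of weight
$q\lambda$, and put
$$
R=\bigoplus_{q\geq0}R_q,\qquad
f\colon X=\operatorname{Proj}R\longrightarrow\operatorname{Spec}R_0 .
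$$
\setcounter{step}{0}

\begin{step}
Let $\Gamma=\frac13\operatorname{div}(b_1b_2)$. We show that $Z$ is a
normal variety and that $(Z,\Gamma|_Z)$ is kawamata log terminal.

Write the equation of $Z_i$ as $h_i=\mu_i$, where $h_i=y_i^2-z_i^3$. The
pair
$$
\left(\mathbb A^9,\ \Gamma+\tfrac45\operatorname{div}(h_1h_2)
+\tfrac15\operatorname{div}(\mu_1\mu_2)\right)
$$
is kawamata log terminal. Indeed, it is a product of two cusps with
coefficient $\frac45<\frac56$ and of coordinate hyperplanes with
coefficients $\frac45$ or $\frac{11}{15}$. Hence $(\mathbb A^9,\Gamma)$
remains kawamata log terminal after adding the ideal
$(h_1,\mu_1)(h_2,\mu_2)$ with exponent one. Up to rescaling $y_i$ and
$z_i$, the divisor $Z_i$ is a general member of the pencil spanned by
$h_i$ and $\mu_i$. By Bertini's theorem on a log resolution,
$(\mathbb A^9,\Gamma+Z_1+Z_2)$ is divisorial log terminal. So $Z$ is
normal and $(Z,\Gamma|_Z)$ is kawamata log terminal by adjunction
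\cite[Section 4.2]{kollar}. Finally, $Z$ is connected, since it is a cone
for a positive grading.
\end{step}

\begin{step}\label{step-sections}
We describe $X$ and $L$. Consider a monomial of weight $q\lambda$. Let $i$
and $j$ be its degrees in $(y_1,z_1)$ and $(y_2,z_2)$, where $y_*$ counts
$3$ and $z_*$ counts $2$. Let $e$ be the exponent of $t$, and let
$\beta_*$ be the exponent of $b_*$ minus that of $a_*$. Then
\begin{equation}\label{eq-weights}
i=2\beta_1+\beta_2,\qquad j=\beta_1+2\beta_2,\qquad i+j=3(q-e).
\end{equation}
Thus $R_0=\mathbb C[u_1,u_2]$ with $u_*=a_*b_*$. Since $i,j\neq1$, the
$R_0$-module $R_1$ is generated by
\begin{equation}\label{eq-generators}
t,\qquad y_1b_1^2a_2,\qquad y_2b_2^2a_1 .
\end{equation}
Over $u_1u_2\neq0$, the fibers of $f$ are complete intersections of type
$(6,6)$ in $\mathbb P(3,3,3,2,2)$. So $X$ is a normal fourfold and $f$ is
surjective.

At a point of $Z$ with $t=0$ we can write $y_*=s_*^3$ and $z_*=s_*^2$. Put
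$$
x_0=s_1^3b_1^2a_2,\quad x_1=s_1^2s_2b_1,\quad
x_2=s_1s_2^2b_2,\quad x_3=s_2^3b_2^2a_1 .
$$
Their vectors $(\beta_1,\beta_2)$ are $(2,-1)$, $(1,0)$, $(0,1)$, and
$(-1,2)$. Any two consecutive ones form a basis of $\mathbb Z^2$ and lie
in a common quadrant. By \eqref{eq-weights}, every monomial of $R$ not
involving $t$ therefore becomes a monomial in $u_1,u_2,x_0,\ldots,x_3$.
Moreover, the square and the cube of each of $x_0,\ldots,x_3$ come from
$R_2$ and $R_3$.

It follows that at each point of $X$ either $t\neq0$, or an element of
$R_2$ and an element of $R_3$ are both nonzero. Hence
$\mathcal O_X(L):=\mathcal O_X(1)$ is an $f$-ample line bundle. As $R$ is
normal and $R_{>0}$ has height three, $H^0(X,\mathcal O_X(L))=R_1$.
\end{step}

\begin{step}
We construct $\Delta$. The weights generate $\mathbb Z^3$, and $\lambda$
lies in the interior of the cone that they span. Choose a general rational
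weight $\lambda'$ close to $\lambda$. The quotient $X'$ of $Z$ with
respect to $\lambda'$ is a geometric quotient with finite stabilizers, and
there is a projective birational morphism $\pi\colon X'\to X$, see
\cite{thaddeus}. The pair $(Z,\Gamma|_Z)$ induces a kawamata log terminal
pair $(X',\Delta')$, where $\Delta'\geq0$ includes any orbifold branch
divisor.

The residue form $\Omega$ generates $\omega_Z$ and has weight
$(5,5,1)-(6,6,0)$. Thus $\Omega^{\otimes3}/(b_1b_2)$ generates
$\mathcal O_Z(3(K_Z+\Gamma|_Z))$ and has weight $\lambda$. This means that
$K_{X'}+\Delta'\sim_{\mathbb Q}-\frac13\pi^*L$. Put $\Delta=\pi_*\Delta'$.
Then $K_X+\Delta+\frac13L\sim_{\mathbb Q}0$ and $\pi$ is crepant, so
$(X,\Delta)$ is kawamata log terminal. The divisor $\Delta$ is determined
by the above form. In particular, it is invariant under the exchange of
the indices $1$ and $2$.
\end{step}

\begin{step}
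Let $F$ be the fiber over $u_1=u_2=0$. The relations
$$
x_0x_2=u_2x_1^2,\qquad x_1x_3=u_1x_2^2,\qquad x_0x_3=u_1u_2x_1x_2
$$
show that $\dim(F\cap\{t=0\})\leq1$. Since $t$ is a section of an
$f$-ample line bundle, $\dim F=2$.

Consider the points of $Z$ with $t=a_1=a_2=0$, $b_1=b_2=1$, and
$s_1s_2\neq0$. They map to $F$, and the function
$x_1^2/x_2^2=s_1^2/s_2^2$ is not constant on them. So their image is a
curve. All the sections \eqref{eq-generators} vanish on it, and therefore
$\dim(\Bs_f|L|\cap F)\geq1$.

The locus $b_1=b_2=0$ of $Z$ contributes a single point to $F$. The rest
of $F$ is covered by the images of the three irreducible loci
$$
a_1=a_2=0,\qquad a_1=b_2=0,\qquad a_2=b_1=0 .
$$
The last two are exchanged by the symmetry, so $\nu\leq2$. Theorem
\ref{thm-main} (i) now forces $\nu=2$ and $\dim(\Bs_f|L|\cap F)=1$.
\end{step}

\begin{step}
For $d>2$, replace $Z$ with $Z\times\mathbb A^{d-2}$, giving the new
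coordinates weight $\lambda$. This raises both $\dim F$ and $r$ by $d-2$,
so $r=d-\frac53$. The new coordinates are sections of $L$, and their common
zero set is the variety constructed above. The base locus is unchanged,
and the same argument gives $\nu=2$.
\end{step}
This finishes the construction.
\end{proof}

\section{The case of quasi-log canonical pairs}\label{sec7}

Only the construction of the filtration has to be adapted.

\begin{proof}[Proof of Theorem \ref{thm-qlc}]
We may assume that $W$ is affine. Each irreducible component $X^\circ$ of
$X$ is quasi-log canonical by adjunction, and sections of
$\mathcal L|_{X^\circ}$ extend to $X$ by vanishing. A component of
$F\cap X^\circ$ of dimension $\geq r+1$ lies in some $V_j$, and equals it
if $d<r+2$. So we may assume that $X$ is irreducible and that
$W=\varphi(X)$. If $W$ is a point, Proposition \ref{prop-small} and
Theorem \ref{thm-qlog} apply directly.

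Otherwise, let $B$ be the pull-back of the sum of $\dim X+1$ general
hyperplane sections of $W$ through $\varphi(F)$. Apply Lemma
\ref{lem-threshold} to the function defining $B$. The non-qlc locus of
$[X,\omega+B]$ has support $F$ by \cite[Lemma 6.3.13]{fujino-foundations}
and Bertini's theorem; see Step 5 in the proof of
\cite[Theorem 1.7]{fujino-spanned}. In other words, $F=\{\tau<1\}$.

Let $c_0<\cdots<c_l$ be the values of $\tau$ on $F$, and put
$F_i=\{\tau\leq c_i\}$ and $F_{-1}=\emptyset$. By Lemma
\ref{lem-threshold}, the non-qlc locus of $[X,\omega+c_iB]$ has support
$F_{i-1}$, and $F_i$ is the union of $F_{i-1}$ and some qlc strata.
Adjunction and vanishing give projective quasi-log schemes $Z_i$ of index
at least $r$ that satisfy \eqref{eq-base}. Steps \ref{step-support} and
\ref{step-count} of the proof of Theorem \ref{thm-main} now apply, with
$c(V_j)$ replaced by the general value of $\tau$ on $V_j$. There are at
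most $m$ such values, and the theorem follows.
\end{proof}

\end{document}
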